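# The Tate–Hochschild cohomology of truncated quiver algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Tate–Hochschild cohomology of $kQ/J^N$ for every finite quiver $Q$, every $N\ge2$ and every field $k$. We extend Wang's injectivity and filtration theorem from $N=2$ to all $N$. For the quivers in Wang's theorem we also determine the dimension in each degree, the cup product and the Gerstenhaber bracket.

## 1. Introduction

Throughout, $k$ is a field, $Q$ is a finite quiver, $J$ is the arrow ideal, and $A=kQ/J^N$ with $N\ge 2$. Put
$$HH^n_{sg}(A)=\operatorname{Hom}_{D_{sg}(A^e)}(A,A[n]).$$
Let $\Omega^p$ be the $p$-th syzygy in the minimal bimodule resolution of $A$. There are canonical maps
$$\iota:HH^m(A,\Omega^p)\to HH_{sg}^{m-p}(A).$$
A quiver is *essential* if it has no sources or sinks. A *crown* is a quiver consisting of one oriented cycle.

### 1.1 Previous results

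* Wang [W1], building on Cibils [C], treats $N=2$ with $Q$ connected, essential and not a crown. His main theorem computes $HH^m(A,\Omega^p)$, proves that the connecting maps are injective, and obtains a filtration compatible with the Gerstenhaber structure.
* The strongest later result I know is due to Chen, Li and Wang [CLW], and is also for $N=2$. They identify the singular Hochschild complex, at the $B_\infty$ level, with the Hochschild complex of a Leavitt path algebra. They handle sources and sinks by invariance under one-point (co)extensions.
* For general $N$, *ordinary* Hochschild cohomology was computed in [L, XHJ], and its cup product was studied in [ACT]. Crowns give periodic self-injective algebras [EH], whose Tate–Hochschild cohomology is determined by the ordinary one.
* For general algebras, [K, CW] give dg models but do not compute their cohomology.

I know of no computation of $HH^*_{sg}(kQ/J^N)$ for general quivers when $N\geq3$. This account of the literature is from memory.

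### 1.2 Notation

Write paths from left to right. Put $E=kQ_0$ and $V^m=kQ_m$, and let
$$T(m,n)=\operatorname{Hom}_{E^e}(V^m,V^n),$$
taken to be zero if an index is negative. Its basis consists of the pairs $(\alpha,\beta)$ of parallel paths of lengths $m,n$. Define commuting operators by
$$\lambda(\alpha,\beta)=\sum_{a\in Q_1}(a\alpha,a\beta),\qquad \rho(\alpha,\beta)=\sum_{a\in Q_1}(\alpha a,\beta a),\qquad \nu=\sum_{a=0}^{N-1}\lambda^a\rho^{N-1-a}.$$

Set
$$F_d=\varinjlim_\rho T(m,m+d).$$
Composition makes $F=\bigoplus_d F_d$ an algebra, and $\lambda$ induces an algebra endomorphism $\sigma$ of $F$. For quivers without sinks, this is the $E$-central part of a Leavitt path algebra, which also underlies [CLW].

Write each integer uniquely as $d=j-nN$ with $-1\le j\le N-2$, and define
$$(h(d),\pi_d)=\begin{cases}(2n+1,\ \sigma-1)&j\ge0,\\ (2n+2,\ 1+\sigma+\dots+\sigma^{N-1})&j=-1,\end{cases}\qquad G_d=F_d/\pi_dF_d.$$

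Path length induces a second grading on cohomology, called *weight*. The *core* $Q^\circ$ is the full subquiver on the vertices that lie on a two-sided infinite path. It is essential. Put $A^\circ=kQ^\circ/J^N$.

### 1.3 Results

**Theorem A.** *Let $Q$ be any finite quiver.*

1. *The weight $d$ part of $HH^*_{sg}(A)$ is $G_d$ in degree $h(d)$, is $\ker(\pi_d|F_d)$ in degree $h(d)-1$, and is zero in all other degrees.*
2. *Restriction $HH^*_{sg}(A)\to HH^*_{sg}(A^\circ)$ is an isomorphism of Gerstenhaber algebras. The target is the product of the contributions of the components of $Q^\circ$.*
3. *Let $m\ge1$, and assume that $p$ is even or $N=2$. The kernel of $\iota$ on $HH^m(A,\Omega^p)$ is the kernel of restriction to $A^\circ$. In particular, $\iota$ is injective if $Q$ is essential.*

**Theorem B.** *Let $Q$ be connected, essential and not a crown.*

1. *For $i,q\geq0$,*
$$HH^{2i+1}(A,\Omega^{2q})\cong\bigoplus_{j=0}^{N-2}\frac{T(iN+1,qN+j+1)}{(\lambda-\rho)T(iN,qN+j)},$$
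$$HH^{2i}(A,\Omega^{2q})\cong\frac{T(iN,qN+N-1)}{\nu\, T(iN-N+1,qN)}\oplus k^{\delta_{iq}}.$$
*The map $HH^*(A)\to HH^*_{sg}(A)$ is injective in all degrees. The spaces $\mathcal F^p=\iota\, HH^{\ge1}(A,\Omega^p)$ form an increasing exhaustive filtration, and the product and bracket send $\mathcal F^p\times\mathcal F^{p'}$ into $\mathcal F^{p+p'}$.*

2. *We have $HH^*_{sg}(A)=k1\oplus\bigoplus_{d\in\mathbb Z}G_d$. The space $G_d$ is infinite-dimensional if $Q$ has parallel paths whose lengths differ by $d$, and is zero otherwise.*

3. *All cup products $G_d\cup G_{d'}$ vanish.*

4. *The identification in (2) can be chosen so that the bracket is as follows. Let $d=j-nN$ and $d'=j'-n'N$. Represent two classes by $f\in T(m,m+d)$ and $g\in T(m',m'+d')$, with all four lengths positive.*

   *If $j,j'\ge0$ and $j+j'\le N-2$, or if $(j,j')=(0,-1)$, then in $G_{d+d'}$*
$$[f,g]=\sum_{-m<s<m'+d'}\sigma^s(f)\,g-\sum_{-m-d<s<m'}g\,\sigma^s(f).\tag{1.1}$$
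   *If $j=j'=-1$, then in $G_{d+d'}$*
$$[f,g]=\sum_{-m<s<m'+d'}\chi(s)\,\sigma^s(f)\,g+\sum_{-m-d<s<m'}\chi(-s)\,g\,\sigma^s(f),\tag{1.2}$$
   *where $\chi(s)$ is $1$ for $s\equiv0$, is $-1$ for $s\equiv-1\pmod N$, and is $0$ otherwise. The case $(j,j')=(-1,0)$ follows by antisymmetry. All other brackets vanish.*

To interpret negative powers of $\sigma$, apply $\sigma^{cN}$ to both factors for large $c$. This is unambiguous because $\sigma^N=1$ on every $G_d$.

**Corollary C.** *For any $Q$, the following are equivalent:*

* *$HH^1_{sg}(A)$ is finite-dimensional;*
* *every $HH^n_{sg}(A)$ is finite-dimensional;*
* *$Q^\circ$ is a possibly empty disjoint union of crowns.*

For $N=2$, Theorems A and B recover Wang's main theorem; the groups for odd $p$ are given after (3.2). The new content is the case of all $N\ge3$. Section 7 shows that injectivity fails for odd $p$ when $N\ge3$, and that it fails for general monomial algebras. For crown components only the additive structure is computed here, and no $B_\infty$ statement is claimed.

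## 2. The singular Hochschild complex

Put $r=J/J^N$, and write $r^m$ for its $m$-th tensor power over $E$. Let
$$\partial(a_0\otimes\dots\otimes a_L)=\sum_{l=0}^{L-1}(-1)^l a_0\otimes\dots\otimes a_la_{l+1}\otimes\dots\otimes a_L.$$
The $p$-th syzygy in the reduced bar resolution is $\Omega^p_{nc}=A\otimes_E r^p$. Its right action is $\xi\cdot a=(-1)^p\partial(\xi\otimes a)$ for $a\in r$.

Place the Hochschild cochains
$$C^m(A,\Omega^p_{nc})=\operatorname{Hom}_{E^e}(r^m,A\otimes_E r^p)$$
in degree $m-p$. Let $(C_{sg}(A),\delta)$ be their colimit along *padding*, $\varphi\mapsto\varphi\otimes1_r$. We use the following results of [W2], in the $E$-relative form of [W1, CLW].

**(W1)** Padding induces the connecting maps up to sign, and $H^*C_{sg}(A)=HH^*_{sg}(A)$.

**(W2)** The product and bracket come from cochain operations built from composition, tensoring with identities, multiplication, and the projection $A\to r$. For $m,m'\ge1$, they send $C^m(A,\Omega_{nc}^p)\times C^{m'}(A,\Omega_{nc}^{p'})$ to $C^{m+m'}(A,\Omega_{nc}^{p+p'})$ and $C^{m+m'-1}(A,\Omega_{nc}^{p+p'})$, respectively. In particular, both are additive in weight.

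**(W3)** Call a cochain *radical* if it takes values in $r\otimes r^p$. Give $r$ degree $-1$ and use Koszul signs. For radical cochains $\varphi:r^m\to r^{p+1}$ and $\psi:r^{m'}\to r^{p'+1}$, Wang's bracket, with its terms regrouped, is
$$[\varphi,\psi]=\varphi\diamond\psi-(-1)^{(m-p-1)(m'-p'-1)}\psi\diamond\varphi,$$
where, with padding understood,
$$\varphi\diamond\psi=\sum_{i=0}^{m-1}\varphi\circ(1^i\otimes\psi)+\sum_{i=1}^{p'}(1^i\otimes\varphi)\circ\psi.\tag{2.1}$$

Expanding this formula gives $\delta\varphi=\pm[\mu,\varphi]$ for radical $\varphi$, where $\mu:r\otimes r\to r$ is multiplication.

## 3. Separating the quiver from the exponent

Let $R=k[x]/(x^N)$, with $x$ of weight one, and let $\bar R=(x)$. For a nonnegatively graded $R$-bimodule $X$, set
$$\Phi X=\bigoplus_nV^n\otimes_kX_n.$$
Then $\Phi R=A$, and $\Phi$ is an exact functor to $A$-bimodules satisfying $\Phi(X\otimes_kY)=\Phi X\otimes_E\Phi Y$. It therefore sends free bimodules to projective ones, and the reduced bar resolution of $R$ to that of $A$.

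Let $X^\sigma=k[\sigma]\otimes X$, with the left action of $x$ multiplied by $\sigma$ and the right action unchanged. For a finitely generated free bimodule $P=R\otimes W\otimes R$, we have
$$\operatorname{Hom}_{A^e}(\Phi P,\Phi X)_d=\bigoplus_mT(m,m+d)\otimes\operatorname{Hom}_k(W_m,X_{m+d}).$$
The maps $T(m,m+d)\to F_d$ thus give
$$\kappa:\operatorname{Hom}_{A^e}(\Phi P,\Phi X)_d\longrightarrow F_d\otimes_{k[\sigma]}\operatorname{Hom}_{R^e}(P,X^\sigma)_d.$$
This map is natural in $X$ and $P$. Indeed, evaluating $f\otimes\gamma$ on $x^a\otimes w\otimes x^b$ gives $\lambda^a\rho^bf\otimes x^a\gamma(w)x^b$, and $\lambda^a\rho^bf=\sigma^af$ in $F_d$.

Let $\mathcal C$ be the colimit of the complexes $C^{*+p}(R,(\Omega^p_{nc}R)^\sigma)$ along padding. As in the untwisted case, padding is cup product with the universal derivation. It is therefore a chain map, and up to sign it induces the connecting map of
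$$0\to(\Omega_{nc}^{p+1}R)^\sigma\to(R\otimes\bar R^p\otimes R)^\sigma\to(\Omega_{nc}^pR)^\sigma\to0.$$
As a graded $k[\sigma]$-module, $\mathcal C=k[\sigma]\otimes C_{sg}(R)$ is free.

**Proposition 3.1.** *The map $\kappa$ induces an isomorphism of complexes*
$$C_{sg}(A)_d\cong F_d\otimes_{k[\sigma]}\mathcal C_d.$$

*Proof.* Let $e_a$ project $\bar R$ onto $kx^a$. Padding sends $f\otimes\gamma$ to
$$\sum_{a=1}^{N-1}\rho^af\otimes(\gamma\otimes e_a),$$
so it commutes with $\kappa$.

At a finite stage, $\ker\kappa$ is spanned by tensors $f\otimes\gamma$ with $f$ killed by a power of $\rho$. These die under repeated padding, because every exponent $a$ above is positive. This proves injectivity.

For surjectivity, take $f\in T(m_0,m_0+d)$ and an untwisted cochain $\gamma$ of weight $d$. Pad $\gamma$ until it has at least $m_0$ inputs. Its nonzero components $\gamma_m$, indexed by input weight, then have $m\ge m_0$. The cochain $\sum_m\rho^{m-m_0}f\otimes\gamma_m$ maps to $f\otimes\gamma$. ∎

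Write $R^e=k[u,v]/(u^N,v^N)$. The minimal resolution $P_\bullet$ of $R$ has
$$P_{2i}=R^e(-iN),\qquad P_{2i+1}=R^e(-iN-1).$$
Its differentials are alternately $u-v$ and $\sum_a u^av^{N-1-a}$. The complex $\Phi P_\bullet$ is the minimal resolution of $A$, that is, Bardzell's resolution [B]. Hence $\Omega^p=\Phi(\Omega^pR)$, and $\Omega^{2q}R=R(-qN)$.

Comparison with the bar resolution gives $\Omega^p_{nc}R\cong\Omega^pR\oplus(\text{free})$. It also gives a chain map, lowering degree by $p$,
$$\mathcal K(p):=\operatorname{Hom}_{R^e}(P_\bullet,(\Omega^pR)^\sigma)\longrightarrow\mathcal C.$$

**Lemma 3.2.** *The map $H^m\mathcal K(p)\to H^{m-p}\mathcal C$ is bijective for $m\geq1$, and surjective for $m=p=0$. The cohomology of $\mathcal C_d$ is $k[\sigma]/(\pi_d)$, concentrated in degree $h(d)$.*

*Proof.* Put $S=k[\sigma,u]/(u^N)$. The complex computing $HH^*(R,(R^e)^\sigma)$ has terms $S[v]/(v^N)$. Its differentials are alternately $\sigma u-v$ and $\sum_a(\sigma u)^av^{N-1-a}$. Their product in $S[v]$ is the non-zero-divisor $-v^N$, so the complex is exact in positive degrees. The first assertion now follows from the long exact sequences.

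Up to weight shifts, $\mathcal K(2q)$ is
$$R[\sigma]\xrightarrow{(\sigma-1)x}R[\sigma]\xrightarrow{(1+\dots+\sigma^{N-1})x^{N-1}}R[\sigma]\xrightarrow{(\sigma-1)x}\cdots.$$
Its cohomology in degree $2i+1$ is $\bigoplus_{j=0}^{N-2}x^{j+1}k[\sigma]/(\sigma-1)$, where the $j$-th summand has weight $j-(i-q)N$. In degree $2i+2$ it is $x^{N-1}k[\sigma]/(1+\dots+\sigma^{N-1})$, of weight $-1-(i-q)N$. Taking $q$ large proves the second assertion. ∎

We also need the finite stages. For $d=j-nN$ and $i=n+q$, the complex $\operatorname{Hom}_{A^e}(\Phi P_\bullet,\Omega^{2q})_d$ is
$$T(iN,qN+j)\xrightarrow{\lambda-\rho}T(iN+1,qN+j+1)\qquad(j\geq0)\tag{3.1}$$
in degrees $2i,2i+1$, or
$$T(iN+1,qN)\xrightarrow{\ \nu\ }T(iN+N,qN+N-1)\qquad(j=-1)\tag{3.2}$$
in degrees $2i+1,2i+2$.

For $N=2$ and odd $p$, we have $\Omega^pR=R^e(-p)/(u+v)$. The complex in weight $d=p-m$ is then $T(m,p)\to T(m+1,p+1)$, with differential $\lambda-(-1)^d\rho$. In every case the differential becomes $\pi_d$ on $F_d$.

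## 4. The modules $F_d$

In this section $Q$ is essential. Then $\rho$ is injective, since it sends distinct basis elements to nonempty sums with disjoint supports.

Let $F_d^{\le\ell}\subset F_d$ be the space $T(m,m+d)$ with $\min(m,m+d)=\ell$. The *level* of $f$ is the least $\ell\geq0$ with $f\in F_d^{\le\ell}$.

**Lemma 4.1.** *Let $0\neq\pi\in k[\sigma]$.*

*(a) If $f$ has level $\ell\ge1$, then $\pi f$ has level $\ell+\deg\pi$.*

*(b) For $\ell\geq0$, we have $\pi F_d\cap F_d^{\le\ell+\deg\pi}=\pi F_d^{\le\ell}$.*

*Suppose further that $Q$ is connected and not a crown.*

*(c) If $d\ne0$ and $f,\sigma f,\dots,\sigma^{|d|}f\in F_d$ all have level zero, then $f=0$.*

*(d) The module $F_d$ is torsion-free for $d\neq0$, and $\ker(\sigma-1|F_0)=k1$.*

*Proof.* (a) Choose one incoming arrow at every vertex. Define $\tau(a\alpha,b\beta)=(\alpha,\beta)$ if $a=b$ is a chosen arrow, and zero otherwise. Then $\tau\lambda=1$, and $\tau\rho=\rho\tau$ on $T(m,n)$ when $m,n\geq1$.

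Represent $f$ at its level $\ell\geq1$. If $\sigma f$ had level at most $\ell$, we would have $\lambda f=\rho g$ for some $g$. Then $f=\rho\tau g$ would have smaller level, a contradiction. So $\sigma f$ has level $\ell+1$. Iterating proves (a).

(b) This follows immediately from (a).

(c) Transposing pairs of paths commutes with $\lambda$ and $\rho$, so assume $d>0$. Level zero elements are linear combinations of cycles of length $d$.

Suppose that $\lambda f=\rho g$ for two such elements, and that a cycle $\omega$ occurs in $f$. For every arrow $a$ ending at the base of $\omega$, we have $a\omega=\omega'a$ for a cycle $\omega'$ occurring in $g$. Thus $a$ is the last arrow of $\omega$, and so is the only arrow into its target. The symmetric argument for $\omega'$ shows that $a$ is the only arrow out of its source.

The cycle $\omega'$ is $\omega$ rotated by one step. Applying the argument $d$ times shows that every arrow of $\omega$ has both uniqueness properties. By connectedness $Q$ is a crown, a contradiction.

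(d) If $f$ is torsion, so is each $\sigma^af$. By (a), all of these have level zero. For $d\neq0$, apply (c). For $d=0$, a level zero element is a function on the vertices, and $\lambda f=\rho f$ says that it is constant along arrows. ∎

**Lemma 4.2.** *Let $Q$ be connected and not a crown. If $F_d\ne0$, then $G_d$ is infinite-dimensional.*

*Proof.* Call a pair of parallel paths *reduced* if both have positive length, their first arrows differ, and their last arrows differ. No reduced pair occurs in an element of $\operatorname{im}\lambda+\operatorname{im}\rho$.

Reduced pairs of weight $d$ and level at least $\deg\pi_d$ are independent in $G_d$. To see this, suppose that a nontrivial combination, with largest level $\ell$, lies in $\pi_dF_d$. By Lemma 4.1(b), it equals $\pi_dg$ with $g\in F_d^{\le\ell-\deg\pi_d}$. Write this equality at level $\ell$. Both $\pi_dg$ and the terms of lower level lie in $\operatorname{im}\lambda+\operatorname{im}\rho$, a contradiction.

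It remains to find arbitrarily long pairs of weight $d$ with bounded common prefixes and suffixes. Cancelling these gives infinitely many reduced pairs. Start with any pair $(\alpha,\beta)$ of weight $d$.

If $Q$ is strongly connected, some vertex has two outgoing arrows. Extend $\alpha,\beta$ by a common prefix and suffix to closed paths at that vertex. Choose distinct cycles $\omega,\omega'$ of equal length there. The pairs $(\omega^n\alpha\omega,\ \omega'^n\beta\omega')$ have the required property.

Otherwise, extend the pair so that it starts in an initial strongly connected component and ends in a terminal one. These components are distinct because $Q$ is connected. Both contain cycles because $Q$ is essential. Choose cycles $\omega,\omega'$ of equal positive length at the start and end of the pair. The pairs $(\omega^n\alpha,\ \beta\omega'^n)$ have the required property. ∎

## 5. Proofs of everything except the bracket formulas

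**Theorem A(1).** Over a principal ideal domain, every acyclic complex of free modules is contractible. Hence a quasi-isomorphism between complexes of free modules is a homotopy equivalence.

By Lemma 3.2, $\mathcal C_d$ is therefore homotopy equivalent to $k[\sigma]\xrightarrow{\pi_d}k[\sigma]$, in degrees $h(d)-1,h(d)$. Now apply Proposition 3.1. More precisely, any cocycle $\zeta$ generating $H^{h(d)}\mathcal C_d$ gives an isomorphism
$$G_d\xrightarrow{\sim} HH_{sg}^{h(d)}(A)_d,\qquad f\mapsto[f\otimes\zeta].\tag{5.1}$$

**Theorem A(2).** Every path between vertices of $Q^\circ$ lies in $Q^\circ$. Restricting cochains to these paths therefore commutes with padding, the differential and the operations in (W2). Under Proposition 3.1, restriction is induced by the surjection $F_d(Q)\to F_d(Q^\circ)$.

Consider a pair of paths with an endpoint outside the core. Either no path of length $|Q_0|$ ends at its start, or no such path starts at its end. So the pair is killed by $\lambda^{|Q_0|}$ or by $\rho^{|Q_0|}$. Thus $\sigma$ is nilpotent on the kernel of $F_d(Q)\to F_d(Q^\circ)$. Since $\pi_d(0)=\pm1$, the operator $\pi_d$ is invertible on that kernel, and restriction is a quasi-isomorphism.

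The product decomposition already holds on cochains.

**Theorem A(3).** Restriction commutes with $\iota$. By A(2), it suffices to prove injectivity for essential $Q$.

Consider a weight $d$ that contributes in a positive degree. Then $\mathcal K(p)_d$ is the full two-term complex $k[\sigma]\xrightarrow{\pi_d}k[\sigma]$. By Lemma 3.2, its map to $\mathcal C_d$ is a homotopy equivalence. By naturality of $\kappa$ and the descriptions at the end of Section 3, $\iota$ is induced by an inclusion of complexes
$$\big(F_d^{\le\ell}\xrightarrow{\pi_d}F_d^{\le\ell+\deg\pi_d}\big)\ \subset\ \big(F_d\xrightarrow{\pi_d}F_d\big)$$
with $\ell\geq0$. This is injective on kernels, and it is injective on cokernels by Lemma 4.1(b).

**Theorem B(1).** The formulas follow from (3.1), (3.2) and Lemma 4.1(d).

The preceding argument proves injectivity on $HH^*(A)$ except in degree zero and weight $N-1$. There $x^{N-1}$ generates $H^0\mathcal C_{N-1}$ by Lemma 3.2. By (5.1), we must show that
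$$F_{N-1}^{\le0}\cap\pi_{N-1}F_{N-1}=0.$$
Suppose that $g+\sigma g+\dots+\sigma^{N-1}g$ has level zero. If any summand had positive level, Lemma 4.1(a) would make the level of the last summand strictly larger than that of every other summand. So all summands have level zero, and $g=0$ by Lemma 4.1(c).

Projective summands of the coefficient bimodule contribute zero to $HH^*_{sg}$. Hence $\mathcal F^p$ is also the image of $HH^{\ge1}(A,\Omega^p_{nc})$. Padding is injective because $Q$ has no sinks, so a cochain that is a cocycle in $C_{sg}(A)$ is already a cocycle at its own stage. The filtration assertions now follow from (W1) and (W2).

**Theorem B(2) and Corollary C.** Statement B(2) follows from A(1) and Lemmas 4.1(d) and 4.2.

For the corollary, a component of the core that is not a crown contributes the infinite-dimensional space $G_0$ to $HH^1_{sg}$. For a crown, each $F_d$ is finite-dimensional, and only finitely many weights contribute to each degree.

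**Theorem B(3) and the vanishing brackets.** We claim that
$$h(d+d')\le h(d)+h(d')-1.\tag{5.2}$$
Since $h(d-N)=h(d)+2$, we may assume $d=j$ and $d'=j'$. The function $h$ is nonincreasing. Up to symmetry there are three cases.

* If $j,j'\ge0$, then $h(j+j')\le1$, with equality exactly when $j+j'\le N-2$.
* If $j\ge0$ and $j'=-1$, then $h(j-1)\le2$, with equality exactly when $j=0$.
* If $j=j'=-1$, then $h(-2)=3$, and (5.2) is an equality.

Cohomology of weight $d+d'$ vanishes above degree $h(d+d')$. Thus $G_d\cup G_{d'}=0$ always, and $[G_d,G_{d'}]=0$ unless (5.2) is an equality. ∎

## 6. The bracket

Assume that $Q$ is connected, essential and not a crown. We regard cochains as operators on the bar construction. This extends Stasheff's description of the ordinary bracket by coderivations. The device of summing local operators modulo boundary terms is borrowed from the theory of spin chains. All commutators are graded.

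### 6.1 Detecting cohomology classes

For a radical cochain $\varphi$, define an operator on $B=\bigoplus_m r^m$ by
$$\hat\varphi=\sum_{a,b}1^a\otimes\varphi\otimes1^b.$$
In particular, $\hat\mu=\partial$.

A *boundary operator* is one that agrees on all sufficiently long tensors with $\xi\otimes1+1\otimes\xi'$. Here $\xi,\xi'$ are fixed $E$-bimodule maps between tensor powers of $r$, and $1$ is the identity on the remaining factors. Write $\approx$ for equality modulo boundary operators.

Maps acting on disjoint factors commute in the graded sense. Hence boundary operators are closed under commutators with each other and with every $\hat\varphi$. Padding changes $\hat\varphi$ by a boundary operator. In $[\hat\varphi,\hat\psi]$ the disjoint terms cancel, and the overlapping terms are those listed in (2.1). Therefore
$$[\hat\varphi,\hat\psi]\approx\widehat{[\varphi,\psi]},\qquad[\partial,\hat\varphi]\approx\pm\widehat{\delta\varphi}.\tag{6.1}$$

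Write $\sim$ for equality modulo boundary operators and operators $[\partial,\hat\psi]$ with $\psi$ radical.

**Lemma 6.1.** *If $\varphi$ is a radical cocycle and $\hat\varphi\sim0$, then its class lies in $k1$.*

*Proof.* After subtracting a coboundary, we have $\hat\varphi=\xi\otimes1+1\otimes\xi'$ on long tensors. Apply the operation $X\mapsto X-1_r\otimes X$. Up to padding, this gives
$$\varphi=\xi\otimes1_r-1_r\otimes\xi.$$

Regard $\xi:r^a\to r^b$ as a cochain with values in $E\otimes r^b\subset\Omega^b_{nc}$. The radical component of $\delta\xi$ is $\pm(\xi\otimes1_r-1_r\otimes\xi)$. Thus $\varphi$ is cohomologous to a cocycle $\xi''$ with zero radical component. The same formula gives $\xi''\otimes1_r=1_r\otimes\xi''$.

Let $Q'$ be the quiver whose arrows are the paths of $Q$ of lengths $1,\dots,N-1$. It is connected, essential and not a crown. The last equation says that $\xi''\in F_e(Q')$ is killed by $\sigma-(-1)^e$, where $-e$ is the degree of $\xi''$. Lemma 4.1(d) gives $\xi''\in k1$. ∎

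### 6.2 Explicit generators

For a twisted or untwisted cochain $\gamma$ of $R$ with $m$ inputs, define an operator on long tensors in $R\otimes\bar R^L$ by
$$\tilde\gamma(a_0\otimes\dots\otimes a_L)=a_0\cdot\gamma(a_1,\dots,a_m)\otimes a_{m+1}\otimes\dots\otimes a_L.$$
The formula for the Hochschild differential becomes
$$\widetilde{\delta\gamma}=\tilde\gamma\partial-(-1)^{|\gamma|}\partial\tilde\gamma.\tag{6.2}$$
So an untwisted cocycle $z$ of even degree acts on $\mathcal C$ by a $k[\sigma]$-linear chain map, defined by $\widetilde{z\gamma}=\tilde z\tilde\gamma$.

We use three such cocycles:

* $x\in C^0(R,R)$.
* $t\in C^2(R,R)$, given by $t(x^a,x^b)=x^{a+b-N}$ for $a+b\ge N$, and zero otherwise. This is the cocycle of the deformation $x^N=\hbar$.
* $t'=\sum_{l=0}^{N-2}x^l\otimes x\otimes x^{N-1-l}\in C^0(R,\Omega^2_{nc}R)$.

As a noncommutative form, $t'=\sum_{a+b+c=N-2}x^a\,dx\,x^b\,dx\,x^c$. It is a cocycle because
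$$xt'-t'x=d(x^N)\,dx-dx\,d(x^N)=0.$$

Directly from the definitions, $\tilde t\tilde t'=1$. The spaces $H^*\mathcal C_d$ and $H^*\mathcal C_{d-N}$ have the same finite dimension. Hence $t$ and $t'$ induce mutually inverse isomorphisms between them. For $n<0$, write $t^n$ for $(t')^{-n}$.

Substitution in the cocycle equation shows that
$$\epsilon(x^a)=(1+\sigma+\dots+\sigma^{a-1})x^a,\qquad \eta(x^a,x^b)=\sigma^{a-1}x^{a+b-1}$$
are cocycles with values in $R^\sigma$.

A comparison map to the bar resolution sends the generators of $P_1$ and $P_2$ to $1\otimes x\otimes1$ and $t'\otimes1$. On these generators, $x^j\epsilon$ and $\eta$ take the respective values
$$x^{j+1},\qquad(1+\dots+\sigma^{N-2})x^{N-1}.$$
The last coefficient is the unit $-\sigma^{N-1}$ modulo $\pi_{-1}$. By Lemma 3.2, for $d=j-nN$ the cocycle
$$\zeta_d=\begin{cases}t^nx^j\epsilon&j\ge0,\\t^n\eta&j=-1\end{cases}$$
therefore generates $H^{h(d)}\mathcal C_d$. We use these generators in (5.1). Each $f\otimes\zeta_d$ is a radical cocycle.

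### 6.3 Local families

A *pattern* is a basis tensor $[x^{a_1}|\cdots|x^{a_m}]$ of $B_R=\bigoplus_m\bar R^m$. View it as a row of numbered letters, cut into blocks of lengths between $1$ and $N-1$. It has *a cut at $i$* if letter $i$ ends a block.

Since $B=\Phi B_R$, a basis element of $B$ is a path together with a pattern of the same length. The differential $\partial$ acts on the pattern only.

A *local family* is a family $X=(X_i)$ of operators on $B_R$, of fixed degree and weight, of the following form. For some fixed $L$, the operator $X_i$ applies a linear map to the $2L+1$ blocks centred at the block containing letter $i$. That map depends only on the position of the letter within its block. Koszul signs are understood, and $X_i$ need only be defined when letter $i$ is sufficiently far from both ends.

Because block lengths are bounded, local families are closed under sums, shifts $(X_{i+s})_i$, products $(X_iY_i)_i$, and $X\mapsto[\partial,X]$. Call $X$ *closed* if $[\partial,X_i]=0$. Write $X_i\simeq Y_i$ if
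$$X_i-Y_i=[\partial,K_i]$$
for a local family $K$. This relation is preserved by shifts and by multiplication with closed families.

For $f\in T(m,m+d)$, let $f_i$ act on paths by applying $f$ starting at letter $i$. For a local family $X$ of weight $d$, put
$$\langle f,X\rangle=\sum_i f_i\otimes X_i,$$
omitting the indices within a fixed large distance of either end. Changing that distance changes the sum by a boundary operator.

Grouping the terms by the block containing letter $i$ shows that $\langle f,X\rangle\approx\hat\psi$ for some radical cochain $\psi$. Consequently,
$$X\simeq Y\quad\Longrightarrow\quad\langle f,X\rangle\sim\langle f,Y\rangle.\tag{6.3}$$

We need the following families.

* For $z\in\{x,t,t'\}$, let $z_i$ apply $\tilde z$ starting at the block containing letter $i$.
* Let $y_i$ be zero unless there is a cut at $i$. At such a cut, let it act on the two adjacent blocks by $[x^a|x^b]\mapsto[x^{a+b-1}]$.

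The definitions of $\epsilon$ and $\eta$ give
$$\widehat{f\otimes\zeta_d}\approx\langle f,Z^d\rangle,\qquad Z_i^d=\begin{cases}t_i^nx_i^j&j\ge0,\\t_i^ny_i&j=-1.\end{cases}\tag{6.4}$$

**Lemma 6.2.** *The families $x,t,t',y$ are closed, and $t_it_i'=1$. Moreover:*

*(a) For $z\in\{x,t,t'\}$, we have $z_{i+1}\simeq z_i$, and $z_iX_i\simeq X_iz_i$ for every closed family $X$.*

*(b) $y_i+y_{i+1}+\dots+y_{i+N-1}\simeq0$. In particular, $y_{i+N}\simeq y_i$.*

*(c) $y_{i+s}y_i\simeq\chi(s)\,t_ix_i^{N-2}$ for every $s\in\mathbb Z$.*

*Proof.* The operator $z_i$ commutes with merges to the left of its starting block, and with the merge at that block's left end, because $\tilde z$ is left $R$-linear. It commutes with the sum of the remaining merges by (6.2). The identity $t_it'_i=1$ follows from $\tilde t\tilde t'=1$.

Merging at the cut $i$ kills $y_i$. Every other merge anticommutes with $y_i$. Truncation causes no exception: if an adjacent merge produces a block of length at least $N$, both composites vanish. So $y$ is closed.

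(a) Split $z$, according to its first output factor, into its radical component $\bar z$ and its scalar component $z^0$. View both as operators starting at the left end of a long pattern. The radical component of (6.2), evaluated at $a_0=1$, is
$$\partial\bar z+\bar z\partial=\tilde z-z^0.\tag{6.5}$$

Let $K_i$ apply $\bar z$ immediately after a cut at $i$, and be zero if there is no such cut. Without a cut, both $[\partial,K_i]$ and $z_{i+1}-z_i$ vanish.

With a cut, write the relevant part of the pattern as $[a|w]$, where the block $a$ ends at letter $i$. By (6.5),
$$[\partial,K_i][a|w]=-[a\cdot\bar z(w)]-[a|z^0(w)]+[a|\tilde z(w)]=(z_{i+1}-z_i)[a|w].$$
Thus $z_{i+1}\simeq z_i$.

If $X$ has weight $e$, then $z_{i+s+e}X_i=X_iz_{i+s}$ for large $s$, because the operators act on disjoint blocks. The second assertion follows.

(b) Call a block *inside* if both its bounding cuts lie in $\{i,\dots,i+N-1\}$. Let $K_i$ be the sum, over inside blocks of length at least two, of the operators that shorten that block by one letter.

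In $\partial K_i-K_i\partial$, the terms in which the shortened block is not involved in the merge cancel. Consider a cut between blocks $x^a,x^b$, and let $I,I'\in\{0,1\}$ indicate whether they are inside. With the Koszul sign of this cut, the remaining terms replace the two blocks by
$$\big(I+I'-II'-I\delta_{a,1}-I'\delta_{b,1}\big)[x^{a+b-1}].$$

Summed over all cuts, the last two terms cancel. They delete each inside block of length one twice, with opposite signs.

The coefficient $I+I'-II'$ is zero for cuts outside the window. For a cut in the window it is one, unless neither adjacent block is inside. In that case $a+b\ge N+1$, so $x^{a+b-1}=0$ anyway. Hence
$$[\partial,K_i]=y_i+\dots+y_{i+N-1}.$$

(c) Now let $K_i$ shorten the block immediately after a cut at $i$ by one letter. Let it be zero if there is no such cut or if that block has length one. With the cut at $i$ following $x^a$, a check of the cases $b=1$ and $b\ge2$ gives
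$$[\partial,K_i][x^a|x^b|x^c]=[x^{a+b-1}|x^c]-\delta_{b+c,N}[x^a|x^{N-1}].$$
Thus $y_i\simeq y'_i$, where $y'_i$ acts at a cut at $i$ by
$$y'_i[x^a|x^b|x^c]=\delta_{b+c,N}[x^a|x^{N-1}].$$

The output of $y'_i$ has no cut at $i+1,\dots,i+N-2$. So $y_{i+s}y'_i=0$ for $1\le s\le N-2$.

Also $y_iy'_i=t_ix_i^{N-2}$. Indeed, both vanish unless letter $i$ forms a block by itself and the next two blocks have total length $N$. In that case both replace the three blocks by $[x^{N-1}]$.

This proves (c) for $0\le s\le N-2$. Part (b) gives all other values of $s$. ∎

### 6.4 Proof of (1.1) and (1.2)

Put $X=Z^d$, $Y=Z^{d'}$ and $\varepsilon=(-1)^{|X||Y|}$. By (6.1) and (6.4), the operator of $[f\otimes\zeta_d,g\otimes\zeta_{d'}]$ agrees with
$$[\langle f,X\rangle,\langle g,Y\rangle]$$
modulo boundary operators.

First consider the terms in which $f$ and $g$ act on disjoint letters. Those with $f$ to the right of $g$ pair up as
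$$g_if_{i+s}\otimes\big(X_{i+s+d'}Y_i-\varepsilon Y_iX_{i+s}\big),\qquad s\ge m'.$$
The factor in parentheses is zero for large $s$. It is $\simeq0$ for every $s$, because $X_{i+N}\simeq X_i$ by Lemma 6.2. By (6.3), the finitely many remaining values of $s$ contribute $\sim0$. The terms with $f$ to the left of $g$ are treated symmetrically.

Modulo $\sim$, only the overlapping terms remain:
$$\sum_i\left(\sum_{-m<s<m'+d'}f_{i+s}g_i\otimes X_{i+s}Y_i-\varepsilon\sum_{-m-d<s<m'}g_if_{i+s}\otimes Y_iX_{i+s}\right).$$

In the cases of (1.1), we have $\varepsilon=1$, and Lemma 6.2(a) gives
$$X_{i+s}Y_i\simeq Y_iX_{i+s}\simeq Z_i^{d+d'}.$$

If $j=j'=-1$, then $\varepsilon=-1$ and $d+d'=(N-2)-(n+n'+1)N$. Parts (a) and (c) of Lemma 6.2 give
$$X_{i+s}Y_i\simeq\chi(s)Z_i^{d+d'},\qquad Y_iX_{i+s}\simeq\chi(-s)Z_i^{d+d'}.$$

Let $w$ be the right side of (1.1) or (1.2), as appropriate. Since $Z^{d+d'}_{i+N}\simeq Z^{d+d'}_i$, we may shift indices by a multiple of $N$ to remove negative powers of $\sigma$. We have then shown that the radical cocycle
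$$\varphi=[f\otimes\zeta_d,g\otimes\zeta_{d'}]-w\otimes\zeta_{d+d'}$$
satisfies $\hat\varphi\sim0$.

By Lemma 6.1, its class lies in $k1$. Its degree and weight are $(h(d+d'),d+d')$, which differs from $(0,0)$ because $h(0)=1$. So its class is zero. This completes the proof of Theorem B. ∎

## 7. Sharpness of the injectivity theorem

A class that lifts to a projective coefficient bimodule is killed by $\iota$. We use this in two examples.

**Odd syzygies must be excluded when $N\ge3$.** Let $Q$ have one vertex and two loops $a,b$. Take $p=2q+1$ and $f=(a,b^{qN+2N-2})$. The cochain
$$f\otimes u^{N-1}v^{N-2}\in\operatorname{Hom}_{A^e}(\Phi P_1,\Phi P_p)$$
is a cocycle. Indeed, the next differential has degree $N-1\ge2$ in $u,v$, and $R^e$ vanishes above degree $2N-2$.

Its image with coefficients in $\Omega^p\subset\Phi P_{p-1}$ is $-f\otimes u^{N-1}v^{N-1}$. This is not a coboundary, because $f$ is reduced, while the path part of every coboundary lies in $\operatorname{im}\lambda+\operatorname{im}\rho$. So $\iota$ fails to be injective on $HH^1(A,\Omega^p)$ for every odd $p$.

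**"Truncated" cannot be replaced by "monomial".** Let
$$\Lambda=k\langle a,b\rangle/(a^2,ab,b^2),$$
which has basis $1,a,b,ba$. Its minimal resolution [B] has generators $a^ib^{n-i}$ in degree $n$. The coboundary of a $2$-cochain is
$$\delta\varphi(w_1w_2w_3)=w_1\varphi(w_2w_3)-\varphi(w_1w_2)w_3.$$
So the assignment $ab\mapsto b\otimes a$, $a^2\mapsto0$, $b^2\mapsto0$ is a cocycle with values in $\Lambda\otimes\Lambda$.

Its image in $HH^2(\Lambda)$ is represented by $ab\mapsto ba$. This class is nonzero, since every coboundary sends $ab$ into $a\Lambda+\Lambda b=ka\oplus kb$. Hence $HH^2(\Lambda)\to HH^2_{sg}(\Lambda)$ is not injective, although the quiver satisfies all the hypotheses of Theorem B.
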